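# Optimal efficiency bounds for sudden-quench quantum Otto engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive optimal bounds on the net work and efficiency of a quantum Otto heat engine driven by a sudden quench, $c_h\to c_l$, of an arbitrary Hamiltonian parameter. The bounds hold for quenches of any size and require only equilibrium properties at the single value $c_h$. In particular, we prove that $\eta\le\Gamma_{\max}(1-c_l/c_h)$, where $\Gamma_{\max}$ is the largest Grüneisen parameter between the two reservoir temperatures, and that this prefactor is the best possible for every model. The previously proposed bound $1-c_l/c_h$ therefore holds for all cycles of a model exactly when $\Gamma\le1$. For the Lieb-Liniger gas with dimensionless coupling $\gamma\ge2$, we prove $\Gamma\le4/(\gamma+1)$ at all temperatures. We also find the exact optimal prefactor for a Calogero-Sutherland gas, where it is below $1/2$, and for the transverse-field Ising chain, where it can be arbitrarily large. Finally, we extend the bound $\eta\le(1-\omega_l^2/\omega_h^2)/2$ for trap quenches from scale-invariant gases to one-dimensional contact interactions and arbitrary reservoirs. The extension holds for $\omega_h\ge\sqrt2\,\omega_l$, and this threshold is sharp.

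## I. Introduction

Carnot's bound requires no knowledge of the working fluid, but for the same reason it says little about engines that run far from equilibrium. This limitation has become relevant now that engine cycles can be realized in interacting quantum gases [1], whose dynamics is rarely solvable. One would like a bound that uses only accessible equilibrium properties of the fluid and extracts as much from them as possible.

The sudden-quench Otto cycle is a natural setting for this question. Building on their study of the one-dimensional (1D) Bose gas [2], Watson and Kheruntsyan [3] considered a quench of the strength $c$ of any Hamiltonian term and proposed the universal bound

$$\eta<\eta_0\equiv1-c_l/c_h. \tag{1}$$

For trap quenches of scale-invariant gases, the stronger bound $\eta_0/2$ had been found by Jaramillo, Beau, and del Campo [4]. Later work has treated quenches of several parameters [5] and optimized the net work to second order in the quench amplitude [6]. Other recent bounds use the level spacings in a quasi-static cycle [7], or correlations between the evolving state and the Hamiltonian [8]. None of these gives the best constant in Eq. (1) for a general interacting fluid.

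Here we determine that constant. In Section II we show that every sudden-quench heat engine obeys

$$\eta\;\le\;1-\frac{T_l}{T_*}\;\le\;\eta_0\max_{T_l\le T\le T_h}\Gamma(T). \tag{2}$$

Both the Grüneisen parameter $\Gamma$ and the reduced hot temperature $T_*\le T_h$ are computed from the equation of state at $c_h$. We then prove that both bounds are optimal, in senses made precise there.

Section III treats three interaction-driven engines. For the strongly interacting Lieb-Liniger gas, Eq. (1) is improved at all temperatures by a factor that grows linearly with the coupling. For the Calogero-Sutherland gas it is improved by more than a factor of two. For the Ising chain it fails throughout the ordered phase.

In Section IV we allow arbitrary reservoirs and turn to volumetric cycles. There we carry the bound of Ref. [4] over to gases without scale invariance, a case that Ref. [3] noted was not covered.

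## II. Sudden quench Otto heat engine

### A. Working fluid and cycle

We set $k_B=1$ and consider the Hamiltonian

$$\hat H(c)=\hat H_0+c\,\hat{\mathcal V}, \tag{3}$$

where $\hat{\mathcal V}$ may describe interactions, a trap, or any other term. The cycle is that of Ref. [3], with $c_h>c_l>0$ and $T_h>T_l>0$:

1. Starting in the Gibbs state $(h)$ at $(c_h,T_h)$, the parameter is switched to $c_l$ with no change of state.
2. The fluid relaxes to the Gibbs state $(l)$ at $(c_l,T_l)$.
3. The parameter is switched back to $c_h$, again with no change of state.
4. The fluid relaxes to $(h)$.

We count the net work $W$ as positive when it is delivered by the fluid, which is opposite to the convention of Ref. [3]. This work and the energy intake $Q$ in stroke 4 are

$$W=(c_h-c_l)\big(\langle\hat{\mathcal V}\rangle_h-\langle\hat{\mathcal V}\rangle_l\big),\qquad Q=\langle\hat H(c_h)\rangle_h-\langle\hat H(c_h)\rangle_l. \tag{4}$$

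The energy released in stroke 2 is $Q-W=\langle\hat H(c_l)\rangle_h-\langle\hat H(c_l)\rangle_l$. The cycle is an engine if $W>0$, and its efficiency is then $\eta=W/Q$. From Eq. (4),

$$Q=W/\eta_0+\langle\hat H_0\rangle_h-\langle\hat H_0\rangle_l. \tag{5}$$

Equation (1) is thus equivalent to $\langle\hat H_0\rangle_h>\langle\hat H_0\rangle_l$. This inequality is used implicitly in Ref. [3], and we shall see that it can fail.

Let $E(T)$, $S(T)$, and $U(T)=c_h\langle\hat{\mathcal V}\rangle$ be the energy, entropy, and controlled part of the energy in the Gibbs state at $(c_h,T)$. The heat capacity and the Grüneisen parameter conjugate to $c$ [9,10] are

$$C(T)=E'(T)=TS'(T),\qquad \Gamma(T)=\frac{U'(T)}{E'(T)}=\left(\frac{\partial\ln T}{\partial\ln c}\right)_S. \tag{6}$$

For an interaction quench, $\Gamma$ measures the growth of the pair correlation per unit of absorbed heat.

We assume that equilibrium averages are finite, continuous in $c$, and continuously differentiable in $T$, and that $C>0$.

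### B. Bounds on net work and efficiency

Our starting point is the Gibbs variational principle. The Gibbs state $\hat\rho$ at $(c,T)$ and any other state $\hat\rho'$ satisfy

$$\langle\hat H(c)\rangle_{\rho'}-TS_{\rho'}\ge\langle\hat H(c)\rangle_\rho-TS_\rho. \tag{7}$$

Applied to the two states of the cycle, it gives the usual entropy balance and the Carnot bound; see Ref. [11] for related uses in engine cycles. We instead compare the cold state with the whole family of Gibbs states at $c_h$. Only equilibrium states enter, so the argument also applies to densities in the thermodynamic limit.

We define

$$\begin{aligned}
\Phi(T)&=E(T)-\eta_0U(T)-T_lS(T),\\
\Omega&=\Phi(T_h)-\inf_{T>0}\Phi(T)\ge0,\\
D(\theta)&=\int_\theta^{T_h}C(T)\Big(\frac1\theta-\frac1T\Big)dT,
\end{aligned} \tag{8}$$

and write $\Delta S=S(T_h)-S_l$.

First, take $\hat\rho$ in Eq. (7) to be the cold state and $\hat\rho'$ the Gibbs state at $(c_h,T)$. The left side is $\Phi(T)$, and the right side is $\Phi(T_h)-(Q-W)+T_l\Delta S$. Taking the infimum over $T$ shows that $\Omega$ is finite and

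$$W\le Q-T_l\Delta S-\Omega. \tag{9}$$

Second, take $\hat\rho$ to be the Gibbs state at $(c_h,\theta)$ and $\hat\rho'$ the cold state. This gives $E(T_h)-Q-\theta S_l\ge E(\theta)-\theta S(\theta)$, that is,

$$\Delta S\ge Q/\theta-D(\theta). \tag{10}$$

Combining the two, we find for every $\theta>0$ that

$$W\le\Big(1-\frac{T_l}{\theta}\Big)Q+T_lD(\theta)-\Omega. \tag{11}$$

The choice $\theta=T_l$ bounds the net work:

$$W\le W_*\equiv T_lD(T_l)-\Omega. \tag{12}$$

Engine operation therefore requires $0\le\Omega<T_lD(T_l)$. On $[T_l,T_h]$ the function $D$ decreases strictly to zero, so there is a unique $T_*\in(T_l,T_h]$ with $T_lD(T_*)=\Omega$. Setting $\theta=T_*$ in Eq. (11) shows that an engine has $Q>0$ and

$$\eta\le\eta_*\equiv1-T_l/T_*. \tag{13}$$

To relate $\eta_*$ to the quench ratio, we use $\Phi'=C\,(1-T_l/T-\eta_0\Gamma)$. If $T_*<T_h$, the inequality $T_lD(T_*)=\Omega\ge\Phi(T_h)-\Phi(T_*)$ becomes

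$$\int_{T_*}^{T_h}C(T)\,[\eta_0\Gamma(T)-\eta_*]\,dT\ge0.$$

If $T_*=T_h$, then $\Omega=0$ and $T_h$ minimizes $\Phi$, so $\Phi'(T_h)=0$ and $\eta_*=\eta_0\Gamma(T_h)$. In both cases,

$$\eta\le\eta_*\le\Big(1-\frac{c_l}{c_h}\Big)\max_{T_l\le T\le T_h}\Gamma(T). \tag{14}$$

Equations (12)–(14) are our main result. No expansion in $c_h-c_l$ has been made, and $\hat H_0$ need not commute with $\hat{\mathcal V}$.

Three consequences are immediate. A fluid with $\Gamma\le0$ on $[T_l,T_h]$ cannot operate as a heat engine for any $c_l<c_h$. For a harmonically trapped scale-invariant gas with $c=\omega^2$, the virial theorem gives $E=2U$, so $\Gamma=1/2$ and we recover the bound of Ref. [4]. Finally, any two Hamiltonians can be joined by a line of the form (3). The multi-parameter cycles of Refs. [5,6] therefore obey

$$\eta\le\max_{T_l\le T\le T_h}\sum_\alpha\Gamma_\alpha(T)\big(1-c_l^{(\alpha)}/c_h^{(\alpha)}\big)$$

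under thermal contact, with one Grüneisen parameter $\Gamma_\alpha$ for each controlled term.

### C. Optimality of the bounds

We first show that the prefactor in Eq. (14) is optimal for each model separately. Fix $\hat H_0$, $\hat{\mathcal V}$, $c_h$, an open temperature interval $J$, and a number $\kappa\ge0$.

If $\Gamma>\kappa$ somewhere in $J$, we can choose $T_l<T_h$ in $J$ with $U(T_h)-U(T_l)>\kappa[E(T_h)-E(T_l)]$. As $c_l\to c_h$, we have $W/\eta_0\to U(T_h)-U(T_l)$ and $Q\to E(T_h)-E(T_l)$. A sufficiently small quench is then an engine with $\eta>\kappa\eta_0$. Together with Eq. (14), this proves

$$\eta\le\kappa\eta_0\ \text{ for all engines with }T_l,T_h\in J\quad\Longleftrightarrow\quad\Gamma\le\kappa\ \text{ on }J. \tag{15}$$

In particular, $\eta\le\eta_0$ holds for all heat engines with a given $c_h$ exactly when $\langle\hat H_0\rangle=E-U$ never decreases with temperature. Whenever this is so, Eq. (14) is at least as strong.

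We next show that $W_*$ and $\eta_*$ are optimal at fixed $c_l$, $c_h$, $T_l$, and $T_h$. Take any fluid of finite Hilbert space dimension $d$ with $W_*>0$. We construct fluids of $M$ times its size that have the same functions $E$ and $U$ per copy as $M\to\infty$, and that saturate Eq. (11) for any chosen $\theta\in[T_l,T_h)$.

Let $\hat X$ be the sum of $\hat H(c_h)$ over $M$ copies. Add an $M$-level ancilla, and let $\hat\Pi$ project onto one of its levels. Define a continuous function $\mathcal U$ by $\mathcal U(E(T))=U(T)$ for $0\le T\le\infty$, and take it to be constant above $E(\infty)$. With $\Phi_0=\inf\Phi$ and $F(\theta)=E(\theta)-\theta S(\theta)$, set

$$\begin{aligned}
\hat H_M(c_h)&=\hat X,\\
\hat H_M(c_l)&=(1-\hat\Pi)\big[\hat X-M\eta_0\,\mathcal U(\hat X/M)\big]\\
&\quad+\hat\Pi\Big[\frac{T_l}{\theta}\big(\hat X-MF(\theta)\big)+M\Phi_0-T_l\sqrt M\Big],
\end{aligned} \tag{16}$$

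with linear interpolation in $c$.

At $c_h$, the energy per copy is exactly $E(T)$. The sector $\hat\Pi$ has probability $1/M$, both Hamiltonians have norm $O(M)$, and the variance of $\hat X/M$ is $O(1/M)$. Hence $U_M(T)/M\to U(T)$ uniformly in $T$.

At $(c_l,T_l)$, the sector $\hat\Pi$ contributes $e^{\sqrt M-M\Phi_0/T_l}$ to the partition function. To bound the other sector, note that an eigenvalue $ME(T)$ of $\hat X$ has degeneracy at most $e^{MS(T)}$ on the $M$ copies. This is because each such eigenstate has probability $e^{-MS(T)}$ at temperature $T$. Eigenvalues above $ME(\infty)$ have degeneracy at most $d^M=e^{MS(\infty)}$. Each eigenvalue thus contributes at most $e^{-M\Phi_0/T_l}$ per ancilla level.

There are at most $(M+1)^d$ distinct eigenvalues, so the sector $1-\hat\Pi$ has probability at most $M(M+1)^de^{-\sqrt M}\to0$. In the remaining sector, the cold state is the Gibbs state of $\hat X$ at temperature $\theta$. It follows that

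$$\frac{Q}{M}\to E(T_h)-E(\theta),\qquad \frac{Q-W}{M}\to\Omega+T_l[S(T_h)-S(\theta)],$$

which is equality in Eq. (11).

Taking $\theta=T_l$ gives $W/M\to W_*$, and taking $\theta=T_*$ gives $\eta\to\eta_*$. If $T_*=T_h$, we let $\theta\to T_h$ after $M\to\infty$. These fluids are artificial, but they show that no better bound can be inferred from $E(T)$ and $U(T)$ per copy, known to any finite accuracy.

## III. Application to interaction-driven engines

By Eq. (15), bounding the efficiency of all finite quenches is now an equilibrium problem. In the derivations below, $c$ stands for $c_h$.

### A. Lieb-Liniger gas

In units $\hbar=2m=1$, the uniform 1D Bose gas has $\hat H_0=-\sum_j\partial_j^2$ and $\hat{\mathcal V}=2\sum_{i<j}\delta(x_i-x_j)$. We work in the thermodynamic limit at fixed density $n$, with $\gamma=c/n\ge2$. The Grüneisen parameter of this model has been studied numerically and in asymptotic regimes [10]. Equation (14) calls for an inequality valid at every temperature, which we now derive.

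We use the exact Yang-Yang thermodynamics [12]. With $\varphi(k)=2c/(c^2+k^2)$, $\beta=1/T$, and $\vartheta=1/(1+e^\epsilon)$, it reads

$$\epsilon=\beta k^2-\nu-\frac1{2\pi}\varphi*\ln(1+e^{-\epsilon}),\qquad 2\pi\rho=\vartheta a,\qquad a=1+\varphi*\rho. \tag{17}$$

Here $*$ denotes convolution, and $\nu$ is fixed by $\int\rho\,dk=n$. The solution is smooth and even in $k$, and $\rho>0$ has Gaussian tails. The energy density is $e=\int k^2\rho\,dk$ and the pressure is $P=(T/2\pi)\int\ln(1+e^{-\epsilon})\,dk$. Dimensional analysis of the free energy gives $P=2e-U/L$ for a system of length $L$, so that $\Gamma=2-\partial_\beta P/\partial_\beta e$.

We first express this ratio as a covariance, using the standard dressing formalism [13]. Define

$$(\mathcal Gf)(k)=f(k)+\int\!dq\,\rho(q)\varphi(k-q)[f(k)-f(q)]=af-\varphi*(\rho f). \tag{18}$$

On $L^2(\rho\,dk)$ this operator is bounded and symmetric, with $\mathcal G\ge1$ and $\mathcal G1=1$. Let

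$$u=\mathcal G^{-1}k,\qquad A=\mathcal G^{-1}k^2,$$

which are odd and even, respectively. The solution of $\mathcal Gf=y$ satisfies $f=[y+\varphi*(\rho f)]/a$, and the $j$th derivative of $a-1$ is $O(|k|^{-2-j})$. Hence $u'$ and $A''$ are bounded.

Differentiating Eq. (17) gives $\epsilon'=2\beta au$ and $\partial_\beta\epsilon=a(A-\partial_\beta\nu)$. The first relation and an integration by parts give $P=2\int\rho ku\,dk$. Now introduce the bilinear form

$$\mathcal B(y_1,y_2)=\int\rho\,y_1\,\mathcal G^{-1}y_2\,dk=\int\frac{dk}{2\pi}\,y_1\Big(\frac1\vartheta-\frac{\varphi\,*}{2\pi}\Big)^{-1}y_2,$$

in terms of which $n=\mathcal B(1,1)$, $e=\mathcal B(k^2,1)$, and $P=2\mathcal B(k,k)$. Only $\vartheta$ depends on $\beta$ in the last expression for $\mathcal B$, so

$$\partial_\beta\mathcal B(y_1,y_2)=-\int\frac{dk}{2\pi}\,\vartheta(1-\vartheta)a^3\,(A-\partial_\beta\nu)\,(\mathcal G^{-1}y_1)(\mathcal G^{-1}y_2).$$

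Let $w$ be the probability density proportional to $\vartheta(1-\vartheta)a^3$. The condition $\partial_\beta n=0$ sets $\partial_\beta\nu$ equal to the $w$-average of $A$. Therefore

$$\Gamma=2-2\,\frac{\mathrm{Cov}_w(A,u^2)}{\mathrm{Var}_w(A)}. \tag{19}$$

We bound this by comparing the slopes of $u^2$ and $A$ for $k>0$. Differentiating $\mathcal Gf=y$ gives

$$af'=y'-\int\!dq\,\rho(q)\varphi'(k-q)[f(k)-f(q)]. \tag{20}$$

Consider $u$ first, and suppose that $u_0=\inf u'<0$. Since $0\le-x\varphi'(x)\le1/c$, Eq. (20) gives $au'\ge1+u_0/\gamma$. Because $a\ge1$, this implies $u_0\ge1+u_0/\gamma$, which is impossible for $\gamma\ge1$. Thus $u'\ge0$, and Eq. (20) then gives $au'\ge1$. For $k>0$ we also have

$$au-k=\int_0^\infty\!dq\,\rho(q)u(q)[\varphi(k-q)-\varphi(k+q)]\ge0.$$

Multiplying the two estimates,

$$a^2(u^2)'\ge2k. \tag{21}$$

For $A$, we symmetrize the integrals under $q\to-q$ and put $t=(k-q)/c$ and $s=(k+q)/c$. This yields

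$$\frac{aA'}{2k}=1+\frac1c\int\!dq\,\rho(q)\,\Psi\,\frac{A(k)-A(q)}{k^2-q^2},\qquad a=1+\frac1c\int\!dq\,\rho(q)\,r, \tag{22}$$

where

$$\Psi=\frac{2ts\,[1+2ts+ts(t^2-ts+s^2)]}{(1+t^2)^2(1+s^2)^2},\qquad r=\frac1{1+t^2}+\frac1{1+s^2}.$$

Write $p=|ts|$, $\sigma=t^2+s^2\ge2p$, and $\Delta=(1+t^2)(1+s^2)=1+\sigma+p^2$. Then $|\Psi|\Delta^2\le R$, where $R=2p+4p^2+2p^2\sigma+2p^3$. On the other hand,

$$\begin{aligned}
\Delta^2&\ge2\sigma+\sigma^2+2p^2\sigma+(p^2+p^4)\ge R,\\
(2-r)\Delta^2&=(\sigma+2p^2)\Delta\ge\sigma+\sigma^2+3p^2\sigma\ge R.
\end{aligned}$$

Hence $|\Psi|\le\min(1,2-r)$.

Let $\alpha=\sup_{k>0}|A'|/2k$. This is finite and bounds the difference quotient in Eq. (22). That equation gives $\alpha\le1+\alpha/\gamma$, so $\alpha/\gamma\le1/(\gamma-1)$. Let $\bar r(k)\in[0,2]$ be the average of $r$ with weight $\rho(q)/n$. Then $a=1+\bar r/\gamma$ and

$$\Big|\frac{aA'}{2k}-1\Big|\le\frac{\min(1,2-\bar r)}{\gamma-1}.$$

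For $\gamma\ge2$ it follows that

$$0\le\frac{a^2A'}{2k}\le\Big(1+\frac{\bar r}\gamma\Big)\Big(1+\frac{\min(1,2-\bar r)}{\gamma-1}\Big)\le\frac{\gamma+1}{\gamma-1}, \tag{23}$$

since the product is largest at $\bar r=1$.

By Eqs. (21) and (23), both $A$ and $u^2-\frac{\gamma-1}{\gamma+1}A$ are nondecreasing functions of $|k|$. Their covariance is therefore nonnegative, and Eq. (19) gives $\Gamma\le4/(\gamma+1)$. With Eq. (14), we conclude that

$$\eta\le\frac4{\gamma_h+1}\Big(1-\frac{c_l}{c_h}\Big)\qquad(\gamma_h\ge2) \tag{24}$$

for all reservoir temperatures and all $c_l<c_h$, including quenches into the weakly interacting regime.

Equation (24) improves on Eq. (1) whenever $\gamma_h>3$. The gain is a factor of two at $\gamma_h=7$ and a factor of ten at $\gamma_h=39$. The numerator 4 cannot be lowered. At low temperature $\Gamma\to\partial\ln v_s/\partial\ln c$, where $v_s=2\pi n[1-4/\gamma+O(\gamma^{-2})]$ is the sound velocity [10,14], so that $\Gamma\to4/\gamma+O(\gamma^{-2})$.

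For $\gamma_h\le3$, Eq. (14) still applies, but we have not proved an explicit prefactor below one. In the Bogoliubov approximation, $\Gamma$ is a weighted mean of $2cn/(k^2+4cn)\le1/2$. This suggests $\Gamma\le1/2$ at every coupling, which we leave as a conjecture for $\gamma<7$.

### B. Calogero-Sutherland gas

The optimal prefactor can be found exactly for $N$ bosons on the segment $[0,\pi]$ that repel one another, and their mirror images, through an inverse-square potential. Here $\hat H_0=-\sum_j\partial_j^2$ and

$$\hat{\mathcal V}=\sum_j\frac1{\sin^2x_j}+\frac12\sum_{i<j}\sum_\pm\frac1{\sin^2[(x_i\pm x_j)/2]}.$$

For $c=\lambda(\lambda-1)$ with $\lambda>1$, there is one eigenstate for each sequence of integers $0\le n_1\le\dots\le n_N$, with energy [15]

$$E_{\mathbf n}=\sum_{j=1}^N(n_j+\lambda j)^2. \tag{25}$$

Setting $U_{\mathbf n}=c\,\partial_cE_{\mathbf n}$, we have $\Gamma=\mathrm{Cov}(E_{\mathbf n},U_{\mathbf n})/\mathrm{Var}(E_{\mathbf n})$ in the Gibbs distribution. The ratio of the increments of $U_{\mathbf n}$ and $E_{\mathbf n}$ under $n_j\to n_j+1$ satisfies

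$$\frac{c}{2\lambda-1}\,\frac{2j}{2n_j+1+2\lambda j}\le\frac{\lambda-1}{2\lambda-1}\,\frac{2\lambda N}{2\lambda N+1}\equiv\kappa_N(\lambda).$$

Both $E_{\mathbf n}$ and $\kappa_NE_{\mathbf n}-U_{\mathbf n}$ are thus nondecreasing in every $n_j$.

We now use the Fortuin-Kasteleyn-Ginibre inequality [16]. It states that nondecreasing functions on a finite distributive lattice have nonnegative covariance if the weights obey $p(\mathbf n\vee\mathbf n')\,p(\mathbf n\wedge\mathbf n')\ge p(\mathbf n)\,p(\mathbf n')$. The ordered sequences with $n_N$ below a cutoff form such a lattice under componentwise maximum and minimum. Their Gibbs weights satisfy the condition with equality, because Eq. (25) is a sum of one-variable terms. Removing the cutoff gives $\Gamma\le\kappa_N$, and hence

$$\eta\le\kappa_N(\lambda_h)\Big(1-\frac{c_l}{c_h}\Big)<\frac12\Big(1-\frac{c_l}{c_h}\Big). \tag{26}$$

As $T\to0$, the covariances are dominated by the first excited state, $\mathbf n=(0,\dots,0,1)$, so $\Gamma\to\kappa_N$. By Eq. (15), this prefactor is optimal for every particle number and coupling.

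### C. Transverse-field Ising chain

The Ising interaction is among those for which Eq. (1) was stated in Ref. [3]. We take $\hat H_0=-B\sum_j\hat\sigma_j^x$ with $B>0$, and $\hat{\mathcal V}=\sum_j\hat\sigma_j^z\hat\sigma_{j+1}^z$. The free energy per site of the infinite chain is [17]

$$-T\int_0^\pi\frac{dk}\pi\ln\Big(2\cosh\frac{\varepsilon_k}{2T}\Big),\qquad \varepsilon_k=2\sqrt{c^2+B^2-2cB\cos k}.$$

Using $c\,\varepsilon_k\partial_c\varepsilon_k=\varepsilon_k^2/2+2(c^2-B^2)$, we find

$$\Gamma=\frac12+\frac{2(c^2-B^2)}{\overline{\varepsilon^2}}, \tag{27}$$

where the bar denotes an average over $k$ with weight $\mathrm{sech}^2(\varepsilon_k/2T)$.

This weight decreases with $\varepsilon_k$, so $4(c-B)^2\le\overline{\varepsilon^2}\le4(c^2+B^2)$. The two ends are approached as $T\to0$ and $T\to\infty$, respectively. The optimal prefactor is therefore

$$\sup\frac{\eta}{1-c_l/c_h}=\begin{cases}c_h^2/(c_h^2+B^2),&c_h\le B,\\[2pt] c_h/(c_h-B),&c_h>B,\end{cases} \tag{28}$$

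where the supremum runs over all heat engines with the given $c_h$.

For $c_h\le B$, this improves on Eq. (1) by at least a factor of two. For every $c_h>B$, however, there are small quenches at low temperature that violate Eq. (1). The violation becomes arbitrarily large as $c_h\to B^+$, reflecting the divergence of Grüneisen parameters near quantum critical points [9]. No model-independent multiple of $1-c_l/c_h$ can therefore bound the efficiency.

An efficiency above $\eta_0$ was found earlier by Thomas and Johal [18] for two coupled spins in a slowly varied field. Their Hamiltonians commute, so that example also applies to sudden quenches.

## IV. Volumetric cycles with arbitrary reservoirs

The results above assume thermal contact. For trap quenches, the virial theorem gives a bound without this assumption. We now let $(h)$ and $(l)$ be any finite-energy mixtures of eigenstates of $\hat H(c_h)$ and $\hat H(c_l)$, possibly with different particle numbers or polarizations. Equations (4) and (5) remain valid, and $W/Q$ is the generalized efficiency of Ref. [3].

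Let $c=\omega^2$ and $\hat{\mathcal V}=\frac m2\sum_j\mathbf r_j^2$. Let $\hat H_0=\hat K+\sum_b\hat I_b$, where $\hat K$ is the kinetic energy and each interaction $\hat I_b\ge0$ is homogeneous of degree $-s_b<0$ in the coordinates. We denote the smallest and largest members of $\{2,s_b\}$ by $s_-$ and $s_+$.

The virial theorem [19], $2c\langle\hat{\mathcal V}\rangle=2\langle\hat K\rangle+\sum_bs_b\langle\hat I_b\rangle$, implies

$$2c\langle\hat{\mathcal V}\rangle/s_+\le\langle\hat H_0\rangle\le2c\langle\hat{\mathcal V}\rangle/s_-.$$

We insert the lower estimate for $(h)$ and the upper estimate for $(l)$ into Eq. (5), and obtain

$$Q\ge\Big(1+\frac2{s_+}\Big)\frac W{\eta_0}+2\Big(\frac{c_h}{s_+}-\frac{c_l}{s_-}\Big)\langle\hat{\mathcal V}\rangle_l.$$

Every engine therefore satisfies

$$\eta\le\frac{s_+}{s_++2}\Big(1-\frac{\omega_l^2}{\omega_h^2}\Big)\qquad\text{if}\quad\frac{\omega_l^2}{\omega_h^2}\le\frac{s_-}{s_+}. \tag{29}$$

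This holds for any particle statistics, interaction strength, and type of reservoir contact.

### A. Trap quench with contact interactions

Repulsive contact interactions in 1D have $s=1$, as does Coulomb repulsion. In these cases Eq. (29) becomes

$$\eta\le\frac12\Big(1-\frac{\omega_l^2}{\omega_h^2}\Big)\qquad\text{if}\quad\omega_h\ge\sqrt2\,\omega_l. \tag{30}$$

We now show that both $1/2$ and $\sqrt2$ are optimal for the 1D Bose gas, $\hat I=g\sum_{i<j}\delta(x_i-x_j)$, even with purely thermal reservoirs. For this gas the virial theorem turns Eq. (5) into the identity

$$Q=\frac{2W}{\eta_0}+(c_h-2c_l)\langle\hat{\mathcal V}\rangle_l+\langle\hat K\rangle_l+\frac12\langle\hat I\rangle_h. \tag{31}$$

Fix $N$, $g$, and the cold state, and let $T_h\to\infty$. Applying Eq. (7) in both directions to the interacting and ideal gases shows that $\langle\hat I\rangle_h$ is at most the average of $\hat I$ in the ideal Bose gas. This in turn is at most $N!$ times the average for distinguishable particles, since the bosonic partition function is at least $1/N!$ times the distinguishable one. The last average is $O(T_h^{-1/2})$, so $\langle\hat I\rangle_h\to0$.

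Meanwhile the total energy $2c_h\langle\hat{\mathcal V}\rangle_h+\langle\hat I\rangle_h/2$ diverges, and so does $W$. Equation (31) then gives $\eta\to\eta_0/2$, so the prefactor is optimal.

If $c_h<2c_l$, Eq. (31) shows that this limit is approached from above whenever $\langle\hat K\rangle_l/(c_l\langle\hat{\mathcal V}\rangle_l)$ is small enough. The cold energy equals $3c_l\langle\hat{\mathcal V}\rangle_l-\langle\hat K\rangle_l$, so it suffices to find ground states with an arbitrarily small kinetic fraction and then take $T_l$ small. This is the familiar Thomas-Fermi limit [20], for which we give a short proof.

By a choice of $g$ and of units, the cold Hamiltonian takes the form

$$\sum_j(-\varepsilon\,\partial_j^2+x_j^2)+\frac1N\sum_{i<j}\delta(x_i-x_j),$$

with any $\varepsilon>0$. Let $e_N(\varepsilon)$ be its ground-state energy per particle, and let $e_{\rm TF}>0$ be the infimum of $\int(x^2\varrho+\varrho^2/2)\,dx$ over probability densities $\varrho$. Smooth product trial states give $e_N(\varepsilon)\le e_{\rm TF}+o(1)$ as $\varepsilon\to0$, uniformly in $N$.

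For a lower bound, let $p(y)$ be the ground-state distribution of $x_1-x_2$. Put $\xi=\langle-\partial_1^2\rangle\le e_N/\varepsilon$, which is bounded in $N$. From $\|(\sqrt p)'\|_2^2\le\xi$ and $\|p\|_\infty\le\xi^{1/2}$ we obtain $|p(y)-p(0)|\le2\xi^{3/4}|y|^{1/2}$.

Let $\chi$ be the uniform probability density on $[-\ell/2,\ell/2]$. Replacing $\delta$ by $\chi*\chi$ then changes the energy per particle by at most $\xi^{3/4}\ell^{1/2}$. With $\varrho(x)=N^{-1}\sum_j\chi(x-x_j)$, the resulting potential energy per particle is exactly

$$\int\Big(x^2\varrho+\frac{\varrho^2}2\Big)dx-\frac{\ell^2}{12}-\frac1{2N\ell}.$$

Choosing $\ell=N^{-1/2}$ gives $\liminf_Ne_N(\varepsilon)\ge e_{\rm TF}$ for every $\varepsilon$.

By the variational principle, $\langle\hat K\rangle/N\le2[e_N(\varepsilon)-e_N(\varepsilon/2)]$. This tends to zero when $N\to\infty$ and then $\varepsilon\to0$, as required. Hence, for every frequency ratio $1<\omega_h/\omega_l<\sqrt2$, some trapped 1D Bose gas runs as a heat engine with $\eta>\eta_0/2$.

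## V. Conclusions

We have bounded the net work and efficiency of any sudden-quench Otto heat engine using its equation of state at one value of the control parameter. Equations (12) and (13) are the best bounds that this information permits. For each model, the smallest constant $\kappa$ in $\eta\le\kappa(1-c_l/c_h)$ is the supremum of its Grüneisen parameter. This identifies when the bound of Ref. [3] is valid and by how much it can be strengthened.

For interaction-driven engines, we obtained this constant exactly in the Calogero-Sutherland and Ising models. For the Lieb-Liniger gas with $\gamma_h\ge2$, we bounded it by $4/(\gamma_h+1)$, which is sharp at strong coupling. For volumetric engines, we showed that the factor $1/2$ known for scale-invariant gases holds for all repulsive 1D Bose gases, with arbitrary reservoirs, precisely when $\omega_h\ge\sqrt2\,\omega_l$.

Two questions remain open. One is whether $\Gamma\le1/2$ throughout the Lieb-Liniger phase diagram. The other is the optimal bound for interaction-driven cycles that exchange particles with their reservoirs.
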